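\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Bent Saddle Towers and the Genus of Symmetric\\ Embedded Minimal Surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bend saddle towers with arbitrarily many wings around a circle and obtain complete embedded minimal surfaces of finite total curvature, with prescribed logarithmic growths. For each $r\ge4$ and all large $n$, this gives surfaces with $r$ ends, a rotational symmetry of order $n$ and genus $(n-1)\lceil r/2\rceil$. For many ends this is about half the genus of the earlier constructions, and at most one smaller genus is compatible with the symmetry. With five ends we reach the exact minimum $2(n-1)$. For even $r$, the examples also show that the bound $4+8g/(r-2)$ for the number of symmetries in genus $g$ cannot be lowered below $4+8g/r$.
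\end{abstract}

\section{Introduction}

Let $M\subset\R^3$ be a complete embedded minimal surface of finite total curvature, with genus $g$ and $r$ ends. Unless $M$ is a plane or a catenoid, one has $r\ge3$ by Schoen \cite{S} and $g\ge1$ by L\'opez and Ros \cite{LR}. Costa \cite{C} and Hoffman and Meeks \cite{HM} realised every positive genus with three ends, and the Hoffman--Meeks conjecture predicts that $g\ge r-2$ in general. Meeks, P\'erez and Ros \cite{MPR} proved that the genus does bound the number of ends.

The question has a natural equivariant form. For $n\ge3$, let $g(r,n)$ be the least genus of such a surface with $r$ ends that is invariant under a rotation of order $n$. The Costa--Hoffman--Meeks surfaces give $g(3,n)=n-1$, and their $4(g+1)$ symmetries are the most that three ends allow \cite{HM}.

With more ends, the constructions known to us need at least one ring of $n-1$ handles for each middle end, so that
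\begin{equation}\label{old}
 g\ge(n-1)(r-2).
\end{equation}
This is the case for the surfaces of Wohlgemuth \cite{Wo}, for those of Weber and Wolf \cite{WW}, for Kapouleas' desingularisations of coaxial catenoids and planes \cite{Kp}, and for Traizet's dihedral examples \cite{T}. For $n=2$, inequality (\ref{old}) is the Hoffman--Meeks bound. Wohlgemuth's surfaces of genus two with four ends attain it, and da Silva and Ramos Batista \cite{SR} derived their embeddedness by exhibiting them as limits of saddle towers. Weber and Wolf proved that the bound is necessary within their class of surfaces with planar middle ends. There it says that the symmetry axis must meet the surface in at least $r-2$ points.

We show that (\ref{old}) fails, asymptotically by a factor of two, when the middle ends may be catenoidal. Our surfaces can have any even number of ends and still meet the axis only twice.

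To picture them, take a horizontal circle. Attach to it $r$ pieces of coaxial catenoids, and $m$ copies of the flat disc that it bounds. Suppose that $r+m$ is even and that the $r+m$ unit conormals along the circle add up to zero. Then replace a neighbourhood of the circle by $n$ periods of a Karcher saddle tower \cite{Ka} with $r+m$ wings. A planar end pulls the circle outwards with unit force, and so it takes a whole disc to balance it. A steep catenoidal end hardly pulls outwards at all, and two discs can balance as many of those as one wishes.

Bending a four-winged Scherk tower around a circle goes back to \cite{HM2} and \cite{Kp}, and symmetric towers with more wings were used in $S^3$ in \cite{KW}. Our towers need not have any rotational symmetry, and their wings may be parallel. Instead of gluing, we write Weierstra\ss\ data that depend analytically on $\eps=1/n$, and solve the period problems at $\eps=0$ by the implicit function theorem. Closing periods from a limit surface is the strategy of \cite{T} and \cite{SR}. The reciprocal of the symmetry order plays the same r\^ole for Lawson's surfaces in \cite{HHT}.

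These are our main results.

\begin{theorem}\label{main}
Let $a_1\le\dots\le a_r$ be real numbers with sum zero and $a_*=\max|a_j|>0$. Let $m$ be an integer such that $r+m$ is even and
\begin{equation}\label{range}
 \sum_{j=1}^r\sqrt{1-a_j^2/a_*^2}\;<\;m\;<\;r .
\end{equation}
For every sufficiently large $n$ there is a complete minimal surface $M\subset\R^3$ of finite total curvature such that:
\begin{enumerate}
\item[i)] $M$ has genus $(n-1)(r+m-2)/2$ and $r$ horizontal ends, with logarithmic growths $a_1,\dots,a_r$;
\item[ii)] $M$ is symmetric in $n$ vertical planes through $Ox_3$, and it meets this axis in exactly $m$ points;
\item[iii)] $M$ is properly embedded.
\end{enumerate}
If $r$ is even and $a_{r+1-j}=-a_j$ for all $j$, then $M$ can be taken symmetric in a horizontal plane as well.
\end{theorem}

\begin{theorem}\label{least}
Let $r\ge4$ and $\kappa=\lceil r/2\rceil$.
\begin{enumerate}
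\item[i)] For all large $n$, the least genus $g(r,n)$ is either $(n-1)\kappa$ or $(n-1)(\kappa-1)$.
\item[ii)] For all large $n$, one has $g(5,n)=2(n-1)$.
\item[iii)] A complete embedded minimal surface of finite total curvature with $r$ ends and genus $g$ has at most $4+4g/(\kappa-1)$ symmetries. For each even $r$ and infinitely many $g$, there is one with at least $4+4g/\kappa$ symmetries.
\end{enumerate}
\end{theorem}

The restrictions in Theorem \ref{least} come from the classical Riemann--Hurwitz count. What is new is that they are sharp or one step from sharp. For $r\ne5$ we do not decide between the two values in (i), and we give no explicit threshold for $n$. Nor do we settle the Hoffman--Meeks conjecture. The surfaces in (ii) would contradict it if they existed for $n=2$, but our proof requires $n$ to be large.

\section{Preliminaries}

All surfaces are connected. The first two theorems are classical, and can be found in \cite{HK}.

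\begin{theorem}[Weierstra\ss\ representation]\label{W}
Let $\eta_1,\eta_2,\eta_3$ be holomorphic $1$-forms without common zeros on a simply connected Riemann surface, with $\eta_1\eta_2=\eta_3^2$. Then
\[
 x_1+ix_2=\int\eta_2-\ovl{\int\eta_1},\qquad x_3=2\re\int\eta_3
\]
is a conformal minimal immersion. Its Gau\ss\ map is $G=-\eta_2/\eta_3$ and its height differential is $dh=2\eta_3$.
\end{theorem}

\begin{theorem}\label{ends}
A complete embedded minimal surface $M\subset\R^3$ of finite total curvature is proper, and it is conformally a compact Riemann surface $\ovl M$ with one puncture for each end. After a rotation, the ends are disjoint graphs $x_3=a\log\rho+b+O(1/\rho)$ over the outside of a disc, where $\rho=|x_1+ix_2|$.
\end{theorem}

The number $a$ is the \emph{logarithmic growth} of the end. The next count is of the kind used in \cite{HM}.

\begin{proposition}\label{RH}
Let $M$ be as in Theorem \ref{ends}, with genus $g$ and $r$ horizontal ends. Suppose that it is invariant under a rotation of order $n\ge2$ about a vertical line, which meets $M$ in $m$ points. Then $r+m$ is even, and for some integer $g'\ge0$,
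\begin{equation}\label{rh}
 g=ng'+(n-1)\,\frac{r+m-2}{2}.
\end{equation}
\end{proposition}

\begin{proof}
The rotation preserves the vertical order of the ends. Hence it preserves each end and the unit normal field. In particular the normal is vertical at the $m$ points on the axis, and the axis crosses $M$ there. The two tails of the axis lie in the same component of $\R^3\setminus M$ exactly when $r$ is even. So $r+m$ is even.

Every non-trivial power of the rotation fixes exactly $r+m$ points of $\ovl M$. If $g'$ is the genus of the quotient, then $2g-2=n(2g'-2)+(n-1)(r+m)$.
\end{proof}

We need Karcher's towers in the general form of P\'erez and Traizet. Consecutive sides of the polygon below are allowed to be collinear.

\begin{theorem}[\cite{JS}, \cite{Ka}, \cite{PT}; see also \cite{MRT}]\label{tower}
Let $u_1,\dots,u_N$, $N=2k$, be unit vectors that form the consecutive sides of a convex polygon in the $x_1x_3$-plane, which is neither a segment nor a parallelogram. There is a minimal graph over the polygon with boundary values $+\infty$ and $-\infty$ alternately, unique up to translation.

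Its conjugate, scaled by $\pi$, is a disc $T_0$ in the slab $0\le x_2\le\pi$. It is bounded by $N$ curves that lie alternately in the two boundary planes, and it meets these planes orthogonally. Repeated reflection extends $T_0$ to a properly embedded minimal surface $T$ with period $(0,2\pi,0)$. The quotient of $T$ is a sphere with $N$ Scherk ends, at which the forms $\partial x_i$ have at most simple poles. In their order along $\partial T_0$, the ends are asymptotic to half-planes parallel to $Ox_2$ with directions $u_1,\dots,u_N$.
\end{theorem}

Since $T_0$ has the Gau\ss\ map of a graph, the $x_2$-component of its normal does not vanish in the interior.

\begin{theorem}[maximum principle at infinity \cite{MR}]\label{mpi}
Two disjoint properly embedded minimal surfaces with compact non-empty boundaries in a complete flat three-manifold are at positive distance from each other.
\end{theorem}

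Applied in the quotient, this shows that two ends of $T$ with the same direction are asymptotic to different planes.

\section{The Weierstra\ss\ data}

\begin{definition}\label{adm}
Let $m\ge1$ and $N=r+m=2k$. Consider angles
\[
 -\pi<\vp_1\le\dots\le\vp_r<\pi,\qquad \vp_{r+1}=\dots=\vp_N=\pi,
\]
and put $u_j=(\cos\vp_j,\sin\vp_j)$. We call the angles \emph{admissible} if
\begin{enumerate}
\item[(a)] $u_1+\dots+u_N=0$;
\item[(b)] $\sin\vp_1\le\dots\le\sin\vp_r$, and $\cos\vp_j>0$ for $1<j<r$;
\item[(c)] no $\cos\vp_j$ vanishes, and $\sum_{j=1}^N1/\cos\vp_j\ne0$.
\end{enumerate}
\end{definition}

The first $r$ wings will become ends, and the last $m$ will close up as discs. By (a), the $u_j$ are the consecutive sides of a convex polygon. By (c), they do not split into opposite pairs. Therefore Theorem \ref{tower} applies, $N\ge6$, and $\sin\vp_1<0<\sin\vp_r$. The examples of the Introduction all come from the following statement, whose proof ends in Section 6.

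\begin{theorem}\label{bend}
Given admissible angles, for all large $n$ there is a complete, properly embedded minimal surface of finite total curvature and genus $(n-1)(k-1)$, with $r$ horizontal ends of logarithmic growths $n\sin\vp_1,\dots,n\sin\vp_r$. It is symmetric in $n$ vertical planes through $Ox_3$, and it meets $Ox_3$ in $m$ points. If $r$ is even and $\vp_{r+1-j}=-\vp_j$ for $j\le r$, it can be taken symmetric in $x_3=0$.
\end{theorem}

Let $\HH$ be the upper half-plane and $\ovl\HH$ its closure in $\hat\C$. Our parameters are $\xi=(e_1,\dots,e_N,p,q)$, where
\begin{equation}\label{norm}
 -1=e_1<e_2<\dots<e_N=1,\qquad e_k+e_{k+1}=0,
\end{equation}
and $p,q$ are coprime real polynomials with $\max(\deg p,\deg q)=k-1$. They fill an open subset of $\R^{2N-3}$. Any $N$ cyclically ordered points of $\partial\HH$ can be put in the position (\ref{norm}) by an automorphism of $\HH$.

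Set $\Omega=\ovl\HH\setminus\{e_1,\dots,e_N\}$. Let $I_j$ be the boundary arc from $e_j$ to $e_{j+1}$, with indices modulo $N$, so that $\infty\in I_N$. Define
\[
 A(z)=\prod_{j\text{ even}}(z-e_j),\qquad B(z)=\prod_{j\text{ odd}}(z-e_j),\qquad w=A/B,\qquad\theta=\arg w .
\]
Here $\theta$ is the total angle subtended by the arcs $I_j$ with $j$ odd. Thus $0<\theta<\pi$ on $\HH$, and on $I_j$ it takes the value $\theta_j=\pi$ for odd $j$ and $\theta_j=0$ for even $j$. As $w$ maps $\HH$ into $\HH$, it is unbranched on $\partial\HH$. So $A'B-AB'$ is positive on $\R$ and has degree $N-2$.

Consider the forms
\begin{equation}\label{forms}
 \alpha=\frac{p^2\,dz}{AB},\qquad\beta=\frac{q^2\,dz}{AB},\qquad\gamma=\frac{pq\,dz}{AB}.
\end{equation}
They are real along $\R$, and on $\Omega$ they are holomorphic without common zeros. For $|\eps|\le1/4$, Theorem \ref{W} gives a conformal minimal immersion $X_{\eps,\xi}=(Z,x_3):\Omega\to\C\times\R$, where
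\begin{equation}\label{X}
 Z=\int_\infty^z w^{\eps}\beta-\ovl{\int_\infty^z w^{-\eps}\alpha},\qquad x_3=2\re\int_\infty^z\gamma .
\end{equation}
Its Weierstra\ss\ data are $G=-w^\eps q/p$ and $dh=2\gamma$.

We record the residues through
\[
 \ell_j=(-1)^j\Res_{e_j}(\alpha+\beta),\qquad c_j=\Res_{e_j}(\alpha-\beta),\qquad\nu_j=-2\Res_{e_j}\gamma .
\]
From $\alpha\beta=\gamma^2$ and the residue theorem,
\begin{equation}\label{res}
 \ell_j^2=c_j^2+\nu_j^2,\qquad\sum(-1)^j\ell_j=\sum c_j=\sum\nu_j=0 .
\end{equation}

\begin{lemma}\label{start}
There is a parameter $\xi_0$ such that $X_{0,\xi_0}$ parametrises $T_0$, up to a translation and a reflection in $x_2=\pi/2$. At $\xi_0$ one has $\ell_j=1$ and $(c_j,\nu_j)=u_j$, and $f=p/q$ takes no value in $\R\cup\{\infty\}$ on $\HH$.
\end{lemma}

\begin{proof}
Parametrise $T_0$ conformally by a domain $\Omega$ as above, with the $j$-th end at $e_j$. We may assume that $x_2=0$ on $I_N$ and that $\infty$ goes to the origin. Then $x_2=\theta$, since both are bounded and harmonic with the same boundary values. The forms
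\[
 \alpha=i\partial x_2-\partial x_1,\qquad\beta=i\partial x_2+\partial x_1,\qquad\gamma=\partial x_3
\]
are real along $\R$. They extend to $\hat\C$ with at most simple poles at the $e_j$, and they satisfy $\alpha\beta=\gamma^2$ and $\alpha+\beta=dw/w$.

Write them as $\hat\alpha,\hat\beta,\hat\gamma$ times $dz/(AB)$, with real polynomials of degree at most $N-2$. Then $\hat\alpha+\hat\beta=A'B-AB'$. So $\hat\alpha$ and $\hat\beta$ have no common real zero, and one of them has degree $N-2$. They have no other common zero, because $T_0$ is unbranched. Since $\hat\alpha\hat\beta=\hat\gamma^2$ and $\hat\alpha+\hat\beta>0$ on $\R$, they have the form (\ref{forms}).

The residues of $dw/w$ give $\ell_j=1$. Near $e_j$ we have $(x_1,x_3)=-(c_j,\nu_j)\log|z-e_j|+O(1)$, so the unit vector $(c_j,\nu_j)$ is $u_j$. The last assertion says that the $x_2$-component of the normal does not vanish.
\end{proof}

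\section{The period problems}

From now on $\xi$ is close to $\xi_0$. Near $e_j$ we use the coordinate
\[
 \zeta=s+i\theta,\qquad s=(-1)^{j+1}\log|w| .
\]
For a large $S$, independent of $\xi$, it identifies a punctured neighbourhood $\Omega_j$ of $e_j$ in $\ovl\HH$ with the half-strip $[S,\infty)\times[0,\pi]$. For odd $j$ we have $w=e^\zeta$, and we expand
\[
 \beta=\sum_{l\ge0}\lambda_{j,l}\,w^{-l}\,\frac{dw}w,\qquad\alpha=\sum_{l\ge0}\mu_{j,l}\,w^{-l}\,\frac{dw}w .
\]
For even $j$ we have $w=e^{-\bar\zeta}$, and we expand
\[
 \alpha=\sum_{l\ge0}\lambda_{j,l}\,w^{l}\,\frac{dw}w,\qquad\beta=\sum_{l\ge0}\mu_{j,l}\,w^{l}\,\frac{dw}w .
\]
All coefficients are real. The leading ones, $\lambda_j=\lambda_{j,0}$ and $\mu_j=\mu_{j,0}$, are values of $p^2$ or $q^2$ divided by $A'B-AB'$. They satisfy
\begin{equation}\label{lm}
 \lambda_j,\mu_j\ge0,\qquad\lambda_j+\mu_j=\ell_j,\qquad\lambda_j-\mu_j=c_j,\qquad4\lambda_j\mu_j=\nu_j^2 .
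\end{equation}

For $\eps\ne0$ and either parity of $j$, integration on $\Omega_j$ gives
\begin{equation}\label{series}
\begin{split}
 Z&=C_j+\sum_{l\ge0}\Big(\frac{\lambda_{j,l}}{\eps-l}\,e^{(\eps-l)\zeta}+\frac{\mu_{j,l}}{\eps+l}\,e^{-(\eps+l)\bar\zeta}\Big),\\
 x_3&=d_j+\nu_js+\re\sum_{l\ge1}\nu_{j,l}\,e^{-l\zeta},
\end{split}
\end{equation}
with $C_j\in\C$ and $d_j,\nu_{j,l}\in\R$. Separating the terms with $l=0$, we write
\begin{equation}\label{wing}
 Z=C_j+e^{i\eps\theta}\big(\rho_j(s)+F_j(s,\theta)\big),
\end{equation}
where
\begin{equation}\label{rho}
 \rho_j(s)=\frac{\lambda_je^{\eps s}+\mu_je^{-\eps s}}{\eps}=\frac{\ell_j\cosh\eps s+c_j\sinh\eps s}{\eps}.
\end{equation}
The remainder $F_j$ is real for $\theta\in\{0,\pi\}$, and it is analytic in $(\eps,\xi)$, also at $\eps=0$. Together with its first derivatives it is $O(e^{-3s/4})$, uniformly in $(\eps,\xi)$.

Each wing is therefore asymptotic to a sector of a catenoid or of a plane, centred on the vertical line through $C_j$. The period problems require all these lines to coincide.

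Put $L_j=-\eps C_j$. Evaluating (\ref{wing}) at $\zeta=S$, we see that $L_j$ extends real-analytically to $\eps=0$, with
\begin{equation}\label{L0}
 L_j(0,\xi)=\ell_j(\xi).
\end{equation}
By (\ref{X}), $Z(I_j)$ lies in a line of direction $e^{i\eps\theta_j}$. By (\ref{wing}), this line contains $C_j$ and $C_{j+1}$. Hence the analytic functions
\[
 \Pi_j=e^{-i\eps\theta_j}(L_{j+1}-L_j)
\]
are real-valued, and $\sum e^{i\eps\theta_j}\Pi_j=0$. For $\eps\ne0$, the numbers $1$ and $e^{i\pi\eps}$ are independent over $\R$. So $\Pi_{N-1}$ and $\Pi_N$ vanish as soon as the other $\Pi_j$ do.

We also prescribe the growths, and arrive at $2N-3$ equations for $\xi$:
\begin{equation}\label{system}
 \Pi_j(\eps,\xi)=0\quad(1\le j\le N-2),\qquad\nu_j(\xi)=\sin\vp_j\quad(1\le j\le N-1).
\end{equation}
The equation for $\nu_N$ follows from (\ref{res}). By (\ref{L0}) and Lemma \ref{start}, the point $(0,\xi_0)$ is a solution.

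\section{Solution of the period problems}

We first show that the tower is infinitesimally determined by its residues. Such non-degeneracy is known for saddle towers, see \cite{MoR} and \cite{PT}. We give a direct proof in our parameters.

\begin{lemma}\label{rigid}
Let $\dot\xi$ be a tangent vector at $\xi_0$ along which all residues of $\alpha,\beta,\gamma$ have zero derivative. Then $\dot\xi=0$.
\end{lemma}

\begin{proof}
Define $\Phi$ and $\Psi$ by
\[
 \Phi=\frac{(p^2,pq,q^2)}{AB}=\sum_j\frac{\mathbf r_j}{z-e_j},\qquad\Psi=\sum_j\frac{\dot e_j\,\mathbf r_j}{z-e_j},
\]
where $\mathbf r_j\in\R^3\setminus\{0\}$. By hypothesis $\dot\Phi=-\Psi'$. Let $\Lambda(x,y)=(1,-x-y,xy)$, and let $\cdot$ denote the bilinear scalar product. With $f=p/q$, we have $\Lambda(f,y)\cdot\Phi=0$ for every $y$. Differentiating $\Phi_1\Phi_3=\Phi_2^2$, in $z$ and along $\dot\xi$, gives
\begin{equation}\label{lin}
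 \Lambda(f,f)\cdot\Phi'=\Lambda(f,f)\cdot\Psi'=0 .
\end{equation}

By Lemma \ref{start}, the real vector
\[
 \mathbf n=\frac{\Lambda(f,\bar f)}{\im f}=\frac{(|q|^2,\,-2\re(p\bar q),\,|p|^2)}{\im(p\bar q)}
\]
is smooth on $\HH$. Direct differentiation shows that $\mathbf n_{\bar z}$ is a multiple of $\Lambda(f,f)$, and that $\Delta\mathbf n=2|f'|^2(\im f)^{-2}\,\mathbf n$. In view of (\ref{lin}), the function $U=\mathbf n\cdot\im\Psi$ satisfies
\begin{equation}\label{pde}
 \Delta U=\frac{2|f'|^2}{(\im f)^2}\,U .
\end{equation}

We claim that $U$ tends to zero at every point of $\partial\HH$. Since $f$ maps $\HH$ into a half-plane, it is unbranched on $\partial\HH$. So the denominator $\im(p\bar q)$ vanishes there exactly to first order. Away from the $e_j$, the numerator of $U$ vanishes on $\R$. So does its normal derivative, which is $(q^2,-2pq,p^2)\cdot\Psi'$. This proves the claim at those points, and the coordinate $-1/z$ does the same at $\infty$. Near $e_j$, replace $\Psi$ by $\Psi-\dot e_j\Phi$. This removes the pole, preserves (\ref{lin}) and does not change $U$, so the same argument applies.

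The maximum principle for (\ref{pde}) now gives $U\equiv0$. As $f$ and $\Psi$ are real rational functions, the identity
\[
 \Lambda\big(f(z),f(y)\big)\cdot\big(\Psi(z)-\Psi(y)\big)=0
\]
holds for $y=\bar z$, and hence for all $z$ and $y$. With $H=\Psi_1-f\Psi_2$ and $K=\Psi_2-f\Psi_3$, it reads
\[
 H(z)-f(y)K(z)=H(y)-f(z)K(y).
\]
Fixing two generic values of $y$ shows that $H$ and $K$ are affine functions of $f$. Substituting back, we find $H=v_1-v_2f$ and $K=v_2-v_3f$ for a constant vector $\mathbf v$. This means that $\Psi-\mathbf v=V\Phi$ for a rational function $V$.

Now $Vp^2$ and $Vq^2$ are polynomials of degree at most $N$. Since $p,q$ are coprime and one of them has degree $k-1$, $V$ is a polynomial of degree at most two. Comparing residues gives $V(e_j)=\dot e_j$. By (\ref{norm}), $V$ is a multiple of $1-z^2$ and $V(e_k)+V(e_{k+1})=0$. So $V=0$ and every $\dot e_j$ vanishes. Then $\dot\Phi=0$, and therefore $\dot p=\dot q=0$.
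\end{proof}

\begin{proposition}\label{ift}
For small $|\eps|$, the system (\ref{system}) has a unique solution $\xi(\eps)$ near $\xi_0$, and it is real-analytic in $\eps$.
\end{proposition}

\begin{proof}
Let $\dot\xi$ lie in the kernel of the $\xi$-differential of (\ref{system}) at $(0,\xi_0)$. Then all $\dot\nu_j$ vanish. By (\ref{L0}), the numbers $\dot\ell_1,\dots,\dot\ell_{N-1}$ have a common value $\delta$. The relations (\ref{res}) give, in turn,
\[
 \dot\ell_N=\delta,\qquad\dot c_j=\frac{\delta}{\cos\vp_j},\qquad\delta\sum_{j=1}^N\frac1{\cos\vp_j}=0 .
\]
By Definition \ref{adm}(c), $\delta=0$. So all residues are stationary, and $\dot\xi=0$ by Lemma \ref{rigid}. The implicit function theorem applies.
\end{proof}

\begin{lemma}\label{mirror}
Suppose that $r$ is even and $\vp_{r+1-j}=-\vp_j$ for $j\le r$. Then the construction can be made so that the image of $X_{\eps,\xi(\eps)}$ is symmetric in $x_3=0$.
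\end{lemma}

\begin{proof}
The construction uses only the cyclic order of the wings. As $m$ is even, we may shift the labels by $m/2$ and assume that $u_{N+1-j}$ is the mirror image of $u_j$ in the $x_1$-axis. Define $\xi^\sharp$ by
\[
 e_j^\sharp=-e_{N+1-j},\qquad p^\sharp(z)=q(-z),\qquad q^\sharp(z)=p(-z).
\]
The map $z\mapsto-\bar z$ pulls $w^\sharp,\alpha^\sharp,\beta^\sharp,\gamma^\sharp$ back to $1/\bar w,-\bar\beta,-\bar\alpha,-\bar\gamma$. Hence $X_{\eps,\xi^\sharp}(-\bar z)$ is the reflection of $X_{\eps,\xi}(z)$ in $x_3=0$. In particular $\xi\mapsto\xi^\sharp$ preserves the solutions of (\ref{system}).

The polygon is symmetric in a line parallel to $Ox_3$, and this reflection exchanges the sides $j$ and $N+1-j$, which carry opposite boundary values. By uniqueness, the graph of Theorem \ref{tower} is invariant under a half-turn about a parallel line contained in it. Its conjugate $T_0$ therefore has a horizontal mirror plane that exchanges the ends $j$ and $N+1-j$. By (\ref{norm}), the induced map of $\HH$ is $z\mapsto-\bar z$.

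So $\xi_0^\sharp=\xi_0$, up to the change $(p,q)\mapsto(-p,-q)$, which does not affect (\ref{forms}). The uniqueness in Proposition \ref{ift} gives the same for $\xi(\eps)$.
\end{proof}

\section{Embeddedness}

We label the wings as in Definition \ref{adm}. The parity of the labels plays no part in this section, so the shift in Lemma \ref{mirror} is harmless.

Take $\eps>0$ small and $\xi=\xi(\eps)$. All $C_j$ have a common value $-R$. It is real, because $Z(I_N)\subset\R$. Analyticity gives
\begin{equation}\label{est}
 \eps R=1+O(\eps),\qquad\ell_j=1+O(\eps),\qquad c_j=\cos\vp_j+O(\eps),\qquad\nu_j=\sin\vp_j .
\end{equation}
We move the common axis to $Ox_3$ by setting $W=Z+R$, and we study the immersion $(W,x_3)$. If $\nu_j=0$, then (\ref{lm}) gives $\mu_j=0$ for $j\le r$ and $\lambda_j=0$ for $j>r$. Thus
\begin{equation}\label{flat}
 \nu_j=0\quad\Longrightarrow\quad\rho_j(s)=\ell_je^{\pm\eps s}/\eps,\ \text{ where }u_j=(\pm1,0).
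\end{equation}

We have $\eps\rho_j\ge\frac12e^{-\eps s}$ and $|\rho_j'|\le\eps\rho_j$. So $F_j/\rho_j$ and its first derivatives are $O(\eps e^{-s/2})$. Consequently, on $\Omega_j$ and uniformly in $\eps$,
\begin{equation}\label{log}
\begin{split}
 \eps^{-1}\log W&=\eps^{-1}\log\rho_j(s)+i\theta+O(e^{-s/2}),\\
 x_3&=d_j+\nu_js+O(e^{-s/2}),\\
 |W|&=\rho_j(s)+O(e^{-s/2}).
\end{split}
\end{equation}
The first two estimates also hold for first derivatives.

Put $\Theta=\eps^{-1}\arg W$, and introduce the cylindrical coordinates
\[
 Y_\eps=\big(|W|-R,\ \Theta,\ x_3\big).
\]
Let $\Omega^0$ be the domain $\Omega$ for $\xi_0$. Since $\eps R\to1$, the maps $Y_\eps$ converge to the embedding $X_{0,\xi_0}$ as $\eps\to0$, in $C^1$ on compact subsets of $\Omega^0$. By (\ref{rho}), (\ref{est}) and analyticity, there are points $P_j\in\R^2$ such that
\begin{equation}\label{P}
 \big(\rho_j(s)-R,\ d_j+\nu_js\big)\longrightarrow P_j+su_j
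\end{equation}
locally uniformly in $s$. By (\ref{log}), the $j$-th end of the tower is asymptotic to the plane over this line. Theorem \ref{mpi} gives
\begin{equation}\label{apart}
 P_{j'}-P_j\notin\R u_j\qquad\text{whenever }j\ne j'\text{ and }u_j=u_{j'} .
\end{equation}

\begin{proposition}\label{wedge}
For small $\eps>0$, the map $(W,x_3)$ is injective on $\Omega$, and $W\ne0$. Moreover, $0<\arg W<\pi\eps$ on $\HH$, and $\arg W=\eps\theta_j$ on $I_j$.
\end{proposition}

\begin{proof}
\emph{Step 1: the wedge.} On $\Omega_j$ we have $W\ne0$, and $\Theta=\theta$ for $\theta\in\{0,\pi\}$. Enlarging $S$ once, we obtain $\partial\Theta/\partial\theta>0$ from (\ref{log}). So $0<\Theta<\pi$ for $0<\theta<\pi$.

The rest of $\Omega$ lies in a fixed compact subset of $\Omega^0$. There $W-R$ is bounded, $\Theta\to\theta$ in $C^1$, and $\Theta=\theta$ on the arcs $I_j$. The normal derivative of $\theta$ does not vanish on these arcs. Hence $0<\Theta<\pi$ on all of $\HH$ for small $\eps$.

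\smallskip
\emph{Step 2: a single wing.} On $\Omega_j$ consider the map $(x_3/\nu_j,\Theta)$ if $\nu_j\ne0$, and the map $(\pm\eps^{-1}\log|W|,\Theta)$ if $u_j=(\pm1,0)$. By (\ref{flat}) and (\ref{log}), its differential in $(s,\theta)$ is within $1/2$ of the identity, provided that $S$ was chosen large enough. The half-strip is convex, so this map is injective. Therefore $(W,x_3)$ is injective on $\Omega_j$.

\smallskip
\emph{Step 3: reduction to two wings.} Suppose that, along a sequence $\eps\to0$, there are points $z\ne z'$ with the same image. After passing to a subsequence, each of them either converges in $\Omega^0$, or lies in a fixed $\Omega_j$ with $s\to\infty$. In the second case $|Y_\eps|\to\infty$. This is clear from $x_3$ if $\nu_j\ne0$. If $\nu_j=0$, it follows from
\begin{equation}\label{away}
 \rho_j(s)-R=\ell_j\,\frac{e^{\pm\eps s}-1}{\eps}+O(1)\longrightarrow\pm\infty .
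\end{equation}
So both points are of the same kind. They cannot both converge, because $Y_\eps$ tends to an embedding in $C^1$. By Step 2, we have $z\in\Omega_j$ and $z'\in\Omega_{j'}$ with $j\ne j'$, and their coordinates $s,s'$ tend to infinity. By (\ref{log}),
\begin{equation}\label{meet}
 \rho_j(s)-\rho_{j'}(s')\to0,\qquad(d_j+\nu_js)-(d_{j'}+\nu_{j'}s')\to0 .
\end{equation}
In particular $\nu_j$ and $\nu_{j'}$ are both zero or have the same sign.

\smallskip
\emph{Step 4: two wings do not meet.} Suppose that $\nu_j=\nu_{j'}=0$. If $u_j=-u_{j'}$, the first limit in (\ref{meet}) contradicts (\ref{away}). If $u_j=u_{j'}$, the second contradicts (\ref{apart}).

It remains to treat positive $\nu_j,\nu_{j'}$, as the negative case is its mirror image. Let $j<j'$. Then $1<j<r$, and Definition \ref{adm} gives
\[
 0<\vp_j\le\vp_{j'}<\pi,\qquad\nu_j\le\nu_{j'},\qquad\cos\vp_j>0 .
\]
By (\ref{rho}), $\rho_j'\ge c_j\ge\frac12\cos\vp_j$ on $[0,\infty)$.

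Assume first that $\vp_j=\vp_{j'}$. Then $\lambda_j\mu_j=\lambda_{j'}\mu_{j'}$, and so
\[
 \rho_{j'}(\,\cdot\,)=\rho_j(\,\cdot+\sigma),\qquad\text{with }\ \sigma=\eps^{-1}\log(\lambda_{j'}/\lambda_j).
\]
The functions $\lambda_j,\lambda_{j'}$ are analytic in $\eps$, with the same positive value at $\eps=0$. Hence $\sigma$ has a finite limit $\sigma_0$. The first limit in (\ref{meet}) gives $s-s'\to\sigma_0$, and then the second gives $d_{j'}-d_j\to\sigma_0\nu_j$. By (\ref{P}), $P_{j'}=P_j+\sigma_0u_j$. This contradicts (\ref{apart}).

Assume now that $\vp_j<\vp_{j'}$. The second limit in (\ref{meet}) gives $s\ge s'-C$ for a constant $C$. By (\ref{rho}) and (\ref{est}),
\begin{align*}
 \rho_j(s)-\rho_{j'}(s')&\ge\rho_j(s'-C)-\rho_{j'}(s')\\
 &=\big(\cos\vp_j-\cos\vp_{j'}+O(\eps)\big)\frac{\sinh\eps s'}{\eps}+O(1)\cosh\eps s' .
\end{align*}
Here $\cos\vp_j>\cos\vp_{j'}$. Since $\cosh x\le1+\sinh x$ and $\sinh x\ge x$ for $x\ge0$, the right-hand side tends to $+\infty$. This contradicts (\ref{meet}).
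\end{proof}

\begin{proof}[Proof of Theorem \ref{bend}]
Take $\eps=1/n$. The forms (\ref{forms}) are real. So, by (\ref{X}), analytic continuation across $I_j$ is the reflection in the vertical plane that contains the image of $I_j$. The two sides of the wedge generate a dihedral group of order $2n$. Glue $2n$ copies of $\ovl\HH$ accordingly, with alternating orientations, to obtain a compact Riemann surface $\ovl M$.

The two arcs at $e_j$ belong to different sides of the wedge, so all the copies meet at a single point over $e_j$. Thus $\ovl M$ has $N$ vertices, $nN$ edges and $2n$ faces. Its genus is $(n-1)(k-1)$.

Near the $j$-th vertex, $t=e^{-\bar\zeta/n}$ extends to a conformal or anticonformal coordinate on a disc. The series (\ref{series}) become
\begin{align*}
 W&=\frac{n\lambda_j}{\bar t}+n\mu_jt+\sum_{l\ge1}\Big(\frac{\lambda_{j,l}}{\eps-l}\,\bar t^{\,nl-1}+\frac{\mu_{j,l}}{\eps+l}\,t^{nl+1}\Big),\\
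 x_3&=d_j-n\nu_j\log|t|+\re\sum_{l\ge1}\nu_{j,l}\,t^{nl}.
\end{align*}
For $j\le r$ we have $\lambda_j>0$, and the vertex is a horizontal embedded end with logarithmic growth $n\nu_j$. For $j>r$ we have $\lambda_j=\nu_j=0$ and $\mu_j>0$. The immersion then extends regularly over the vertex, which goes to $(0,0,d_j)$.

We have obtained a proper minimal immersion of $\ovl M$ minus $r$ points. It is complete, and it has finite total curvature because its Gau\ss\ map extends to $\ovl M$. By Proposition \ref{wedge}, each copy of $\Omega$ is embedded in its own wedge, misses $Ox_3$, and touches the sides of the wedge only along the glued arcs. The $m$ points on $Ox_3$ are distinct by (\ref{apart}). So the surface is embedded. The horizontal symmetry is Lemma \ref{mirror}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{range}) there is $\varrho>a_*$ with $\sum\sqrt{1-a_j^2/\varrho^2}=m$. Put $\vp_j=\arcsin(a_j/\varrho)$ for $j\le r$. Conditions (a) and (b) of Definition \ref{adm} hold, and
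\[
 \sum_{j=1}^N\frac1{\cos\vp_j}\ge r-m>0 .
\]
Apply Theorem \ref{bend} and scale the surface by $\varrho/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{least}]
(i) Take $\lfloor r/2\rfloor$ growths equal to $-1$, as many equal to $1$, and one equal to $0$ if $r$ is odd. The sum in (\ref{range}) is $0$ for even $r$ and $1$ for odd $r$. So Theorem \ref{main} applies with $m=2$ or $m=3$, respectively, and gives genus $(n-1)\kappa$.

On the other hand, a rotation of order $n\ge3$ that preserves a surface with horizontal ends has a vertical axis. In (\ref{rh}), the number $(r+m-2)/2$ is an integer and is at least $\kappa-1$. Hence the only possible genus below $(n-1)\kappa$ is $(n-1)(\kappa-1)$.

(ii) Here we let the top wing start towards the axis. Take $r=5$, $m=1$ and
\[
 u_1=u_2=\tfrac18(1,-3\sqrt7),\quad u_3=u_4=\tfrac14(3,\sqrt7),\quad u_5=\tfrac14(-3,\sqrt7),\quad u_6=(-1,0).
\]
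These unit vectors add up to zero and satisfy (b), and $\sum1/\cos\vp_j=49/3$. Theorem \ref{bend} gives genus $2(n-1)$, which is the least value that (\ref{rh}) allows.

(iii) The symmetry group acts faithfully, by conformal or anticonformal maps, on a compact Riemann surface with $r\ge3$ punctures. So it is finite and fixes a point of $\R^3$. It also preserves the vertical direction up to sign, and hence it lies in $O(2)\times O(1)$. If its rotations about the vertical axis form a group of order $n$, then the whole group has order at most $4n$. By (\ref{rh}), $n\le1+g/(\kappa-1)$.

For even $r$, the surfaces used in (i) can be taken with a horizontal mirror plane. They then have at least $4n=4+4g/\kappa$ symmetries.
\end{proof}

\end{document}
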